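\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
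\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
\large\bf Eigenstates of polynomials in free multi-cut variables
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
\begin{minipage}{0.85\textwidth}\footnotesize
{\bf Abstract.} We consider a polynomial in free self-adjoint or unitary random variables and study the states of their $C^*$-algebra in which it takes a sharp value. We show that a nonzero polynomial annihilates only finitely many pure states, and an irreducible polynomial at most one. This holds for multi-cut laws with exponents in $(-1,1]$, and more generally under an integral condition which we prove to be necessary. For Haar unitaries it settles two conjectures of Paschke. We then deduce that strong convergence of a matrix model implies eigenstate thermalization for its individual eigenvectors. For the free additive convolution this holds at every energy, including the edges and the cusps.
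\end{minipage}
\end{center}

\section{Introduction}

The free additive convolution $\mu_\alpha\boxplus\mu_\beta$ is the law of the sum of two free self-adjoint variables $x_1$ and $x_2$. It describes the eigenvalues of $A+UBU^*$, for large Hermitian matrices $A,B$ and a Haar unitary $U$. Its local structure is well understood when the two densities behave as power laws with exponents in $(-1,1)$. Bao, Erd\H{o}s and Schnelli \cite{BES20} found square root edges for measures supported on one interval. For multi-cut measures, Moreillon \cite{Mor} showed that the density vanishes only as a square root or as a cubic root. The restriction on the exponents keeps the subordination functions away from the supports of the two measures \cite{MS}.

The density records how much spectrum lies near an energy $E$. In this paper we ask what the vectors at that energy look like. A unit eigenvector $u$ of $A+UBU^*$ defines a functional $Q\mapsto\langle u,Q(A,UBU^*)u\rangle$ on noncommutative polynomials. If there are no outliers and the eigenvalue tends to $E$, every limit is a state $\phi$ of $C^*(x_1,x_2)$ with $\phi((x_1+x_2-E)^2)=0$. Biane's subordination theorem \cite{Bia} describes the average over many eigenvectors. An average does not tell whether individual eigenvectors can behave differently. They cannot if the state $\phi$ is unique.

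The same question can be asked for any polynomial $P$ in free variables. For free Haar unitaries it was raised by Paschke. He conjectured that a nonzero element of the group algebra of a free group lies in the left kernel of only finitely many pure states of the reduced $C^*$-algebra \cite{Pas01}. He also conjectured that a linear combination of the generators has a prescribed eigenvalue in only one irreducible representation of that algebra \cite{Pas02}. He treated polynomials in a single generator, and constructed eigenstates for linear combinations. Many irreducible representations containing eigenvectors are known from the work of Fig\`a-Talamanca, Picardello, Kuhn, Saliani and Steger \cite{FP,FS,KS,KSS}. The difficulty is to exclude all other representations. To the best of our knowledge, both conjectures have remained open.

We first prove, in Theorem \ref{thm:finite}, that for atomless laws the kernels of a nonzero polynomial in all irreducible representations have finite total dimension. In Theorem \ref{thm:unique} we turn to a class of laws containing the absolutely continuous multi-cut measures of \cite{Mor} and the Haar measure of the circle. We show that each kernel has dimension at most one, and that an irreducible polynomial annihilates at most one state. Both conjectures of Paschke follow. Theorem \ref{thm:sharp} shows that the class of laws cannot be enlarged. For power laws, the threshold is the exponent one.

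Next, we consider matrix models. The eigenstate thermalization hypothesis predicts that an observable, written in the eigenbasis of a Hamiltonian, is entrywise close to a continuous function of the energy. It was proved for Wigner matrices in \cite{CES}, and the observables given by the summands of a sum of Wigner matrices were treated in \cite{BES21}. These works rest on local laws and give rates. For regular graphs, see \cite{AL,BS}. In Theorem \ref{thm:eth} we show that, for polynomial observables, the hypothesis follows from strong convergence alone. We obtain no rate, but the result covers every non-composite polynomial in self-adjoint variables, away from finitely many energies, and uses no randomness.

The proofs rest on a dimension inequality for finite-dimensional subspaces of an arbitrary representation. An eigenvector produces a subspace for which equality holds. We show that equality forces the state to be a conditionally free product in the sense of \cite{Boca,BLS}. This is a nonlinear condition, whereas eigenstates form a convex set. We can therefore continue a segment of eigenstates beyond its endpoint, which contradicts purity.

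Several tools are adapted from earlier work. The dilation in Section \ref{sec:prelim} is the free product analogue of the boundary realizations in \cite{KS}. Dimensions are compared through traces of projections, an idea used for dimension expanders in \cite{LZ}. The count in Lemma \ref{lem:null} is a form of the Schreier technique of Lewin \cite{Lew}, and Lemma \ref{lem:factors} follows an idea of \cite{BHL}.

\textit{Organization of the paper: } Section \ref{sec:results} contains the statements. In Section \ref{sec:prelim} we introduce the dilation and recall Boca's theorem. In Section \ref{sec:tight} we prove the dimension inequality and study the case of equality. Theorems \ref{thm:finite}, \ref{thm:unique} and \ref{thm:sharp} are proved in Section \ref{sec:proofs}. Section \ref{sec:eth} treats matrix models and the free additive convolution.

\textit{Notation: } Inner products are linear in the second argument, and $p_Z$ is the orthogonal projection onto a closed subspace $Z$. Representations are unital and are applied entrywise to matrices. We write $M_d(\cA)$ for the $d\times d$ matrices over an algebra $\cA$, and $C$ for constants that may change from line to line.

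\section{Statement of results}\label{sec:results}

\subsection{Null states of a polynomial}
Let $n\geq2$ and let $x_1,\dots,x_n$ be free variables generating a tracial von Neumann algebra $(M,\tau)$. Each $x_j$ is either bounded self-adjoint or unitary. We denote its law by $\mu_j$ and the support of $\mu_j$ by $\sigma_j$. Let $\cA\subset M$ be the unital $C^*$-algebra generated by $x_1,\dots,x_n$.

\begin{assumption}\label{ass}
Each $\mu_j$ has no atoms and satisfies
\begin{align}\label{eq:ass}
\int\frac{\mu_j(\dd t)}{|t-\lambda|^2}=\infty,\qquad\text{for every }\lambda\in\sigma_j.
\end{align}
\end{assumption}

\begin{remark}
(1.) Suppose that $\mu_j$ is absolutely continuous and supported on finitely many disjoint intervals $[E^-,E^+]$, on each of which its density is comparable to $(t-E^-)^{\beta^-}(E^+-t)^{\beta^+}$. Then \eqref{eq:ass} holds if and only if all the exponents are at most one.
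(2.) Semicircular variables and Haar unitaries satisfy Assumption \ref{ass}.
\end{remark}

Let $\cW$ be the monoid of reduced words in letters $t_1,\dots,t_n$, where $t_j^{-1}$ is allowed if $x_j$ is unitary. Let $\cP=\C[\cW]$ be the corresponding $*$-algebra of polynomials. It is the free algebra if all variables are self-adjoint, and the group algebra of the free group $\mathbb F_n$ if all are unitary.

A matrix $P\in M_d(\cP)$ is \textit{full} if it is not the product of a $d\times(d-1)$ matrix and a $(d-1)\times d$ matrix over $\cP$. For $d=1$ this means $P\neq0$. It is \textit{irreducible} if it is full, not invertible in $M_d(\cP)$, and not a product of two non-invertible elements of $M_d(\cP)$. A \textit{null state} of $P$ is a state $\phi$ of $M_d(\cA)$ such that
\begin{align*}
\phi\big(P(x)^*P(x)\big)=0.
\end{align*}
Null states exist if and only if $P(x)^*P(x)$ is not invertible. They form a closed face of the state space, and are thus the closed convex hull of the pure ones. The null states of $P-E$ are the eigenstates of $P(x)$ with eigenvalue $E$.

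\begin{theorem}\label{thm:finite}
Suppose that the laws $\mu_j$ have no atoms and let $P\in M_d(\cP)$ be full. Then
\begin{align*}
\sum_\pi\dim\ker\pi\big(P(x)\big)<\infty,
\end{align*}
where the sum runs over the equivalence classes of irreducible representations of $\cA$.
\end{theorem}

\begin{theorem}\label{thm:unique}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item An irreducible $P\in M_d(\cP)$ has at most one null state. The same is true for any $P\in\cP$ that is a combination of words of length at most one and involves at least two variables.
\item Let $P\in\cP$ be nonzero. Then $\dim\ker\pi(P(x))\leq1$ for every irreducible representation $\pi$ of $\cA$, and $P$ has only finitely many pure null states. If all variables are self-adjoint, their number is at most $\deg P$.
\end{enumerate}
\end{theorem}

The bound $\deg P$ is attained by $\prod_i(t_1-\lambda_i)$, with distinct $\lambda_i\in\sigma_1$. For Haar unitaries, $\cA=C^*_r(\mathbb F_n)$ and Theorem \ref{thm:unique} gives the two conjectures of Paschke.

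\begin{corollary}
A nonzero element of $\C[\mathbb F_n]$ lies in the left kernel of only finitely many pure states of $C^*_r(\mathbb F_n)$. A linear combination of at least two of the generators has a given eigenvalue in at most one irreducible representation of $C^*_r(\mathbb F_n)$, and the eigenspace is one-dimensional.
\end{corollary}

\begin{theorem}\label{thm:sharp}
Suppose that all the supports $\sigma_j$ are infinite and that Assumption \ref{ass} fails. Then some nonzero $P\in\cP$ has infinitely many pure null states.
\end{theorem}

\subsection{Eigenvectors and the free additive convolution}
Let $X^N=(X^N_1,\dots,X^N_n)$ be tuples of matrices, where $X_j^N$ is Hermitian or unitary according to the type of $x_j$. We only use the upper bound in the definition of strong convergence:
\begin{align}\label{eq:strong}
\limsup_{N\to\infty}\|Q(X^N)\|\leq\|Q(x)\|,\qquad\text{for every }Q\in\cP.
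\end{align}

\begin{theorem}\label{thm:eth}
Suppose that Assumption \ref{ass} holds. Let $P\in\cP$ be self-adjoint and non-constant, and let $\mu_P$ be the law of $P(x)$. Let $J\subset\R$ be a closed set such that $P-E$ has at most one null state for each $E\in J$. For $E\in J\cap\operatorname{supp}(\mu_P)$, denote this state by $\phi_E$.
\begin{enumerate}
\item The states $\phi_E$ are pure, pairwise inequivalent and weak-$*$ continuous in $E$. For $a\in\cA$ and every bounded Borel function $f$ vanishing outside $J$,
\begin{align}\label{eq:disint}
\tau\big(a\,f(P(x))\big)=\int\phi_E(a)f(E)\,\mu_P(\dd E).
\end{align}
\item Let $X^N$ satisfy \eqref{eq:strong}, and let $(u_i)$ be any orthonormal eigenbasis of $P(X^N)$, with eigenvalues $(\lambda_i)$. Let $Q\in\cP$ and let $g_Q$ be a continuous extension of $E\mapsto\phi_E(Q(x))$ to $\R$. Then
\begin{align}\label{eq:eth}
\lim_{N\to\infty}\ \max_{i,k:\ \lambda_i,\lambda_k\in J}\big|\langle u_i,Q(X^N)u_k\rangle-\delta_{ik}\,g_Q(\lambda_i)\big|=0.
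\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
(1.) By Theorem \ref{thm:unique}, we may take $J=\R$ for $P=t_1+t_2$ and for $P=\sum_j(t_j+t_j^{-1})$.
(2.) A non-constant element $P$ of the free algebra is \textit{composite} if $P=h(P_0)$, for some $P_0$ and some one-variable polynomial $h$ of degree at least two. Vol\v{c}i\v{c} \cite{Vol} proved that if $P$ is not composite, then $P-E$ is irreducible for all but finitely many $E\in\C$. For self-adjoint variables and non-composite $P$, we may thus take any closed $J$ avoiding this finite set.
(3.) Condition \eqref{eq:strong} holds almost surely for GUE and Wigner matrices \cite{HT,And}, and for Haar unitaries together with deterministic matrices without outliers \cite{CM}. It holds in probability for random permutation matrices restricted to the complement of the constants \cite{BC}. In each case \eqref{eq:eth} holds in the same sense.
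\end{remark}

For the free additive convolution the state can be identified. We write $m_\mu(z)=\int(t-z)^{-1}\mu(\dd t)$ and let $\omega_\beta$ be the subordination function defined by $m_{\mu_\alpha\boxplus\mu_\beta}=m_{\mu_\alpha}\circ\omega_\beta$.

\begin{corollary}\label{cor:sum}
Let $x_1,x_2$ have centered, absolutely continuous multi-cut laws $\mu_\alpha,\mu_\beta$ with exponents in $(-1,1)$. For every $E\in\operatorname{supp}(\mu_\alpha\boxplus\mu_\beta)$, including the edges and the cusps, $x_1+x_2$ has exactly one eigenstate $\phi_E$ with eigenvalue $E$. For continuous $f$,
\begin{align}\label{eq:kernel}
\phi_E\big(f(x_1)\big)=\frac{\int f(t)\,|t-\omega_\beta(E)|^{-2}\,\mu_\alpha(\dd t)}{\int|t-\omega_\beta(E)|^{-2}\,\mu_\alpha(\dd t)},
\end{align}
where the right side is read as $\int f\,\dd\mu_\alpha$ if $\omega_\beta(E)=\infty$.
\end{corollary}

With larger exponents, even the sum $x_1+x_2$ can have two eigenstates; see Remark \ref{rem:two}.

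\section{Preliminaries}\label{sec:prelim}

An \textit{alternating product} is an element $f_1(x_{j_1})\cdots f_m(x_{j_m})$ with $m\geq1$, $j_i\neq j_{i+1}$, $f_i\in C(\sigma_{j_i})$ and $\int f_i\,\dd\mu_{j_i}=0$. We abbreviate it as $f_1\cdots f_m$. Together with $1$, these products span a dense $*$-subalgebra of $\cA$.

Let $\Pi_j$ be the projection of $L^2(M,\tau)$ onto the closed span of the alternating products with $j_1=j$, and set $q_j:=1-\Pi_j$. By freeness, $q_j$ projects onto the closed span of $1$ and of the other alternating products, and
\begin{align}\label{eq:rel}
\Pi_i\Pi_j=0\quad(i\neq j),\qquad q_jf(x_j)q_j=\Big(\int f\,\dd\mu_j\Big)q_j\quad(f\in C(\sigma_j)).
\end{align}
Let $\cB$ be the $C^*$-algebra on $L^2(M,\tau)$ generated by $\cA$ and $\Pi_1,\dots,\Pi_n$.

From now on, $\cK$ denotes a separable Hilbert space carrying a representation of $\cB$. We write $X_j$ for the image of $x_j$, and use the same symbols for the other elements of $\cB$ and their images. Every state of $M_d(\cA)$ extends to $M_d(\cB)$. It is therefore the vector state of some $\xi=(\xi_1,\dots,\xi_d)\in\cK^d$, for a suitable $\cK$. It is a null state of $P$ if and only if $P(X)\xi=0$. We call any nonzero $\xi$ with $P(X)\xi=0$ a \textit{null vector}.

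Fix $j$ and set $\cG_j:=q_j\cK$. By \eqref{eq:rel}, the map $f\otimes\gamma\mapsto f(X_j)\gamma$ extends to an isometry from $L^2(\mu_j;\cG_j)$ into $\cK$, whose range reduces $X_j$. Denoting by $S_j$ the projection onto the orthogonal complement, we have
\begin{align}\label{eq:dec}
\cK=L^2(\mu_j;\cG_j)\oplus S_j\cK.
\end{align}
We write $t\mapsto v(t)$ for the first component of $v\in\cK$; the index $j$ will be clear from the context. The following facts are immediate.
\begin{enumerate}
\item[(i)] $(X_jv)(t)=t\,v(t)$, the space $\cG_j$ consists of the constant functions, and $S_j\cK\subset\Pi_j\cK$.
\item[(ii)] If $\mu_j$ has no atoms, every eigenvector of $X_j$ lies in $S_j\cK$.
\item[(iii)] A projection $c$ that commutes with $\cB$ also commutes with $S_j$, and $(cv)(t)=c\,v(t)$.
\end{enumerate}

We will use the following case of Boca's theorem.

\begin{lemma}[\cite{Boca}]\label{lem:boca}
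Let $Z$ be a Hilbert space and let $\theta_j:C(\sigma_j)\to B(Z)$ be unital completely positive maps. Then the unital linear map on the algebraic free product of the algebras $C(\sigma_j)$ that sends each alternating product $f_1\cdots f_m$ to $\theta_{j_1}(f_1)\cdots\theta_{j_m}(f_m)$ is completely positive.
\end{lemma}

Recall that a positive map on a commutative $C^*$-algebra is automatically completely positive.

\section{Tight subspaces}\label{sec:tight}

In this section the laws $\mu_j$ have no atoms. For a finite-dimensional subspace $Z\subset\cK$, we define
\begin{align*}
Z_j:=\{z\in Z:\ X_jz\in Z\},\qquad\chi(Z):=\dim Z-\sum_{j=1}^n\dim Z_j.
\end{align*}
We say that $Z$ is \textit{tight} if $\chi(Z)=0$.

Fix $j$. Let $V\subset Z_j$ be the span of the eigenvectors of $X_j$ that lie in $Z$. Since $X_j$ is normal, $V$ reduces $X_j$. Set $Z':=Z\ominus V$ and $Z_j':=Z_j\ominus V$. Then $X_j-t$ maps $Z_j'$ injectively into $Z'$, for every $t\in\C$. Therefore
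\begin{align}\label{eq:R}
R(t):=V+(X_j-t)Z_j=V\oplus(X_j-t)Z_j'\subset Z
\end{align}
has dimension $\dim Z_j$ for every $t$, and it has a basis that is affine in $t$.

Choosing representatives for a basis of $Z$, we obtain linear maps $\ev_t:Z\to\cG_j$, $z\mapsto z(t)$. Let $D(t)$ be the range of $\ev_t$ and set
\begin{align*}
\cL_j:=\{v\in\cK:\ v(t)\in D(t)\text{ for }\mu_j\text{-a.e. }t\}.
\end{align*}
This closed subspace contains $Z$ and $S_j\cK$, and reduces $X_j$. For $\gamma\in\cG_j$, the vector $p_{\cL_j}\gamma$ is the function $t\mapsto p_{D(t)}\gamma$ and has no component in $S_j\cK$.

\begin{lemma}\label{lem:ineq}
We have $\chi(Z)\geq0$. If $Z$ is tight, then for every $j$,
\begin{align}\label{eq:equality}
\ker\ev_t=R(t)\ \text{ for $\mu_j$-a.e.\ }t,\qquad\text{and}\qquad p_{\cL_j}\gamma=p_Z\gamma\ \text{ for all }\gamma\in\cG_j.
\end{align}
\end{lemma}

\begin{proof}
By (i) and (ii) in Section \ref{sec:prelim}, $\ev_t$ vanishes on $R(t)$ for a.e.\ $t$. Summing over an orthonormal basis of $\cG_j$, we get
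\begin{align}\label{eq:trace}
\Tr(q_jp_Zq_j)\leq\Tr(q_jp_{\cL_j}q_j)=\int\dim D(t)\,\mu_j(\dd t)\leq\dim Z-\dim Z_j.
\end{align}
Hence $\Tr(p_Z\Pi_j)\geq\dim Z_j$. Since $\sum_j\Pi_j\leq1$, summing over $j$ gives $\chi(Z)\geq0$.

If $Z$ is tight, both inequalities in \eqref{eq:trace} are equalities. The second one gives the first claim in \eqref{eq:equality}. The first one gives $(p_{\cL_j}-p_Z)q_j=0$, because $p_{\cL_j}-p_Z$ is a projection.
\end{proof}

We now draw two consequences from \eqref{eq:equality}. The first one reduces the joint distribution to the individual variables.

\begin{lemma}\label{lem:product}
If $Z$ is tight, then for every alternating product,
\begin{align}\label{eq:product}
p_Z\,f_1\cdots f_m\,p_Z=(p_Zf_1p_Z)\cdots(p_Zf_mp_Z).
\end{align}
\end{lemma}

\begin{proof}
Set $\cE_j:=\Pi_j\cK\cap Z^\perp$. For $z\in Z$ and $f\in C(\sigma_j)$, the vector $(1-p_Z)f(X_j)z$ lies in $\cL_j\ominus Z$. By \eqref{eq:equality}, this space is orthogonal to $\cG_j$. Thus
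\begin{align}\label{eq:step1}
(1-p_Z)f(X_j)Z\subset\cE_j.
\end{align}
Next, let $i\neq j$, let $\gamma\in\cE_j$ and let $f\in C(\sigma_i)$ have mean zero. Then $\gamma\in\cG_i$, so $p_{\cL_i}\gamma=p_Z\gamma=0$. Since $\cL_i$ reduces $X_i$ and contains $Z$, we get $f(X_i)\gamma\perp Z$. Moreover $q_if(X_i)\gamma=0$ by \eqref{eq:rel}. Thus
\begin{align}\label{eq:step2}
f(X_i)\cE_j\subset\cE_i.
\end{align}
By \eqref{eq:step1}, \eqref{eq:step2} and induction on $m$, the vectors $f_1\cdots f_mz$ and $(p_Zf_1p_Z)\cdots(p_Zf_mp_Z)z$ differ by an element of $\cE_{j_1}$. Applying $p_Z$ concludes the proof.
\end{proof}

The second consequence describes each variable separately.

\begin{lemma}\label{lem:one}
Let $Z$ be tight and fix $j$.
\begin{enumerate}
\item We have $D(t)\subset q_jZ$ for a.e.\ $t$, and $S_jZ$ is invariant under $X_j$.
\item If \eqref{eq:ass} holds, then $S_jZ=V$, and there exists $C$ such that for a.e.\ $t$ and all $z\in Z$,
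\begin{align}\label{eq:comp}
\dist(z,R(t))\leq\|z(t)\|\leq C\dist(z,R(t)).
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z_j=Z$, then $V=R(t)=Z$ and the claims are clear. Otherwise, set $N(t):=Z\ominus R(t)$ and
\begin{align*}
\delta(t):=\min\{\|q_jz\|:\ z\in N(t),\ \|z\|=1\},\qquad t\in\C.
\end{align*}
The projection $p_{R(t)}$ depends smoothly on $t$, so $\delta$ is Lipschitz on $\sigma_j$.

By \eqref{eq:equality}, $\ev_t(p_Z\gamma)=p_{D(t)}\gamma$ for a.e.\ $t$ and all $\gamma\in\cG_j$. Taking adjoints, we find
\begin{align*}
q_j\,\ev_t^*\gamma=p_{D(t)}\gamma,\qquad\gamma\in\cG_j.
\end{align*}
This shows that $D(t)\subset q_jZ$. The map $\ev_t^*:D(t)\to N(t)$ is bijective, by the first part of \eqref{eq:equality}, and we see that its inverse is the restriction of $q_j$ to $N(t)$. Hence the singular values of $\ev_t$ on $N(t)$ are at least one, and the largest is $\delta(t)^{-1}$. In other words,
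\begin{align}\label{eq:comp2}
\dist(z,R(t))\leq\|z(t)\|\leq\delta(t)^{-1}\dist(z,R(t)),\qquad\int\frac{\mu_j(\dd t)}{\delta(t)^2}\leq\dim Z.
\end{align}
In particular $\delta>0$ a.e. If $\delta(\lambda)=0$ for some $\lambda\in\sigma_j$, then $\delta(t)\leq C|t-\lambda|$ on $\sigma_j$, and \eqref{eq:comp2} contradicts \eqref{eq:ass}. Under \eqref{eq:ass}, $\delta$ is thus bounded below on $\sigma_j$, which proves \eqref{eq:comp}.

It remains to study $S_jZ=V\oplus S_jZ'$. Let $\lambda$ be such that $\delta(\lambda)>0$. Then no nonzero vector of $N(\lambda)$ is orthogonal to $\cG_j$, so $Z=R(\lambda)+p_Z\cG_j$. By \eqref{eq:equality}, $S_j$ vanishes on $p_Z\cG_j$. Applying $S_j$ and using \eqref{eq:R}, we obtain
\begin{align*}
S_jZ'=(X_j-\lambda)S_jZ_j'.
\end{align*}
Since $S_jZ'_j\subset S_jZ'$, comparing dimensions shows that these two spaces are equal. Therefore $S_jZ'$ is invariant under $X_j$, and $X_j-\lambda$ is invertible on it. This completes the proof of (1). Under \eqref{eq:ass}, we may take any $\lambda\in\sigma_j$. Then $X_j$ has no eigenvalue on the finite-dimensional space $S_jZ'$, so $S_jZ'=0$.
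\end{proof}

Next, we show that null vectors produce tight subspaces. Let $\cP^d$ be the left $\cP$-module of row vectors. For $Q\in\cP^d$ and $\xi\in\cK^d$, we write
\begin{align*}
Q\xi:=\sum_{l=1}^dQ_l(X)\xi_l,\qquad\cN_\xi:=\{Q\in\cP^d:\ Q\xi=0\}.
\end{align*}
The submodule $\cN_\xi$ depends only on the state $\phi$ defined by $\xi$, and we also denote it by $\cN_\phi$.

The set $\{1,\dots,d\}\times\cW$ is a basis of $\cP^d$. We draw an edge with label $j$ from the tail $(l,g)$ to the head $(l,t_jg)$. This gives a forest of $d$ trees, with roots $(l,1)$. A finite set $\cT$ of vertices is \textit{admissible} if it is stable under deleting the first letter of a word. We denote its linear span by $\C\cT$.

\begin{lemma}\label{lem:null}
Let $P\in M_d(\cP)$ be full, and let $\cT_P$ be an admissible set that contains the roots and the supports of the rows of $P$. For every null vector $\xi$ of $P$, the space
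\begin{align*}
Z^\xi:=\{Q\xi:\ Q\in\C\cT_P\}
\end{align*}
is tight. Moreover $\cN_\xi$ is generated by $\cN_\xi\cap\C\cT_P$, and $\cN_\xi=\cP^dQ$ for some $Q\in M_d(\cP)$.
\end{lemma}

\begin{proof}
For an admissible $\cT$, let $\cT_j$ be the set of tails of the edges with label $j$ that lie inside $\cT$. Set
\begin{align}\label{eq:kappa}
K:=\cN_\xi\cap\C\cT,\qquad K_j:=\cN_\xi\cap\C\cT_j,\qquad\kappa(\cT):=\dim K-\sum_j\dim K_j.
\end{align}
Suppose that $\cT$ contains the roots, so that $|\cT|-\sum_j|\cT_j|=d$. The space $Z:=(\C\cT)\xi$ has dimension $|\cT|-\dim K$. Moreover $Z_j$ contains $(\C\cT_j)\xi$, which has dimension $|\cT_j|-\dim K_j$. Lemma \ref{lem:ineq} then gives
\begin{align}\label{eq:kappa2}
0\leq\chi(Z)\leq d-\kappa(\cT).
\end{align}

We now build $\cT$ from the empty set, one vertex at a time, through admissible sets. A new vertex $v$ is either a root, or comes with exactly one edge, of label $j$ say. Each of $\dim K$ and $\dim K_j$ increases by at most one, and the other spaces $K_i$ do not change.

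Suppose that $K_j$ grows, and let $y$ be a new element of it. Both $y$ and $t_jy$ lie in the new space $K$. If $v$ is the head of the new edge, then $y$ does not involve $v$, while $t_jy$ does. If $v$ is the tail, then $t_j$ is invertible and $t_jy$ does not involve $v$, while $y=t_j^{-1}(t_jy)$ does. In both cases $K$ grows too, by an element of the module generated by the old $K$.

Hence, at each step, either $\kappa$ and the module $\cP K$ are both unchanged, or $\kappa$ increases by one and $\cP K$ gains at most one generator. It follows that $\cP K$ is generated by $\kappa(\cT)$ rows.

For $\cT=\cT_P$, the rows of $P$ lie in $K$. Since $P$ is full, $\kappa(\cT_P)\geq d$. By \eqref{eq:kappa2}, $\kappa(\cT_P)=d$ and $Z^\xi$ is tight. Again by \eqref{eq:kappa2}, $\kappa$ cannot increase when we enlarge $\cT_P$. Thus $\cP K$ no longer changes and equals $\cN_\xi$.
\end{proof}

We conclude this section by using the linearity of the equation $P(X)\xi=0$.

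\begin{lemma}\label{lem:family}
Let $\xi$ be a null vector of a full matrix $P$, let $Z:=Z^\xi$ and let $c$ be a projection that commutes with $\cB$. For $s\in\R$, define $\Theta_s:\cA\to B(Z)$ by $\Theta_s(a):=p_Z(1+sc)a|_Z$. Whenever $\Theta_s(1)$ is invertible, every alternating product satisfies
\begin{align}\label{eq:family}
\Theta_s(f_1\cdots f_m)=\Theta_s(f_1)\,\Theta_s(1)^{-1}\,\Theta_s(f_2)\cdots\Theta_s(1)^{-1}\,\Theta_s(f_m).
\end{align}
\end{lemma}

\begin{proof}
Let first $s>-1$. Then $\xi':=(1+sc)^{1/2}\xi$ is a null vector, and $\iota:=(1+sc)^{1/2}|_Z$ maps $Z$ bijectively onto $Z^{\xi'}$. We have $\Theta_s(a)=\iota^*a\iota$, and the projection onto $Z^{\xi'}$ is $\iota\,\Theta_s(1)^{-1}\iota^*$. By Lemma \ref{lem:null}, \eqref{eq:product} holds for $Z^{\xi'}$. Multiplying it by $\iota^*$ and $\iota$ gives \eqref{eq:family}. Both sides of \eqref{eq:family} are rational functions of $s$, so the identity extends to every $s$ for which $\Theta_s(1)$ is invertible.
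\end{proof}

\section{Proofs of Theorems \ref{thm:finite}, \ref{thm:unique} and \ref{thm:sharp}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose orthonormal kernel vectors in pairwise inequivalent irreducible representations. By the density theorem, their vector states are linearly independent. It therefore suffices to show that any infinite sequence $\phi_1,\phi_2,\dots$ of null states is linearly dependent.

Realize $\phi_i$ by a unit vector $\xi^i\in(\cK^i)^d$. Set $\cK:=\bigoplus_i\cK^i$, $\xi:=\bigoplus_i2^{-i}\xi^i$ and $Z:=Z^\xi$. Let $c_i$ be the projection onto $\cK^i$, and define
\begin{align*}
\Theta(a):=p_Za|_Z,\qquad\Theta^i(a):=p_Zc_ia|_Z.
\end{align*}
The space $\mathcal F:=\sum_j(q_jZ+S_jZ)$ is finite-dimensional. Hence some nontrivial finite combination $c:=\sum_i\alpha_ic_i$ satisfies $p_{\mathcal F}cp_{\mathcal F}=0$. For $z,z'\in Z$ and $f\in C(\sigma_j)$, the decomposition \eqref{eq:dec} gives
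\begin{align*}
\langle z',cf(X_j)z\rangle=\int f(t)\langle z'(t),c\,z(t)\rangle\,\mu_j(\dd t)+\langle S_jz',cf(X_j)S_jz\rangle.
\end{align*}
By Lemma \ref{lem:one}(1), both terms vanish. Thus $\Psi:=\sum_i\alpha_i\Theta^i$ vanishes on each $C(\sigma_j)$.

We now apply Lemma \ref{lem:family} to $c_i$ and differentiate at $s=0$. This yields
\begin{align*}
\Theta^i(f_1\cdots f_m)=\sum_{l=1}^m\Theta(f_1)\cdots\Theta^i(f_l)\cdots\Theta(f_m)-\sum_{l=1}^{m-1}\Theta(f_1)\cdots\Theta(f_l)\,\Theta^i(1)\,\Theta(f_{l+1})\cdots\Theta(f_m).
\end{align*}
The right side is linear in $\Theta^i$. Therefore $\Psi$ vanishes on all alternating products, and hence on $\cA$. Since the components of $\xi$ lie in $Z$, we conclude that $\sum_i\alpha_i4^{-i}\phi_i=0$.
\end{proof}

The main step towards uniqueness is the following proposition. It states that the polynomial relations of a null state determine which null states it dominates.

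\begin{proposition}\label{prop:dom}
Suppose that Assumption \ref{ass} holds. Let $\phi_0,\phi_1$ be null states of a full matrix $P$ such that $\cN_{\phi_0}\subset\cN_{\phi_1}$. Then $\varepsilon\phi_1\leq\phi_0$ for some $\varepsilon>0$. In particular, if $\phi_0$ is pure, then $\phi_1=\phi_0$.
\end{proposition}

\begin{proof}
Realize the two states by unit vectors $\xi^0\in(\cK^0)^d$ and $\xi^1\in(\cK^1)^d$. Set $\cK:=\cK^0\oplus\cK^1$ and $\xi:=\xi^0\oplus\xi^1$, and let $c_0,c_1$ be the projections onto the two summands. The spaces $Z:=Z^\xi$ and $Z^0:=Z^{\xi^0}$ are tight by Lemma \ref{lem:null}.

Since $\cN_\xi=\cN_{\xi^0}$, the map $c_0$ is an isomorphism of $\cP$-modules from $\cP^d\xi$ onto $\cP^d\xi^0$. It maps $Z$ onto $Z^0$, and so $\|z\|\leq C\|c_0z\|$ on $Z$. For each $j$, it also maps $Z_j$, $V$ and $R(t)$ onto the corresponding subspaces of $Z^0$. Applying \eqref{eq:comp} to both $Z$ and $Z^0$, we get for a.e.\ $t$ and all $z\in Z$,
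\begin{align*}
\|z(t)\|\leq C\dist(z,R(t))\leq C\dist(c_0z,c_0R(t))\leq C\|c_0z(t)\|.
\end{align*}
By Lemma \ref{lem:one}(2), $S_jz$ is a finite sum of eigenvectors $z_\lambda\in Z$ of $X_j$ with distinct eigenvalues $\lambda$. They satisfy $\|z_\lambda\|\leq C\|c_0z_\lambda\|$. Hence there exists $C_0$ such that for all $j$, all $z\in Z$ and all nonnegative $f\in C(\sigma_j)$,
\begin{align}\label{eq:dom}
\langle z,f(X_j)z\rangle=\int f(t)\|z(t)\|^2\mu_j(\dd t)+\sum_\lambda f(\lambda)\|z_\lambda\|^2\leq C_0\langle z,c_0f(X_j)z\rangle.
\end{align}

Set $\varepsilon:=1/(2C_0)$ and
\begin{align*}
\Phi(a):=p_Z(c_0-\varepsilon c_1)a|_Z,\qquad a\in\cA.
\end{align*}
By \eqref{eq:dom}, $\Phi$ is positive on each $C(\sigma_j)$ and $\Phi(1)$ is positive definite. Moreover $\Phi$ is the map $\Theta_s$ of Lemma \ref{lem:family}, with $c=c_1$ and $s=-1-\varepsilon$. By \eqref{eq:family}, the unital map $\Phi(1)^{-1/2}\Phi(\cdot)\Phi(1)^{-1/2}$ is multiplicative on alternating products. Lemma \ref{lem:boca} then shows that $\Phi$ is completely positive on a dense $*$-subalgebra of $\cA$. Being bounded, it is completely positive on $\cA$. For every positive $a=(a_{kl})\in M_d(\cA)$, we therefore have
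\begin{align*}
\phi_0(a)-\varepsilon\phi_1(a)=\sum_{k,l=1}^d\langle\xi_k,\Phi(a_{kl})\xi_l\rangle\geq0.
\end{align*}
This concludes the proof of the proposition.
\end{proof}

We need one more fact, which is purely algebraic.

\begin{lemma}\label{lem:factors}
The algebra $\cP$ has no zero divisors, and a nonzero $P\in\cP$ lies in at most countably many principal left ideals.
\end{lemma}

\begin{proof}
The monoid $\cW$ embeds in the free group, which carries a bi-invariant total order. The leading term of a product is the product of the leading terms, so there are no zero divisors. We may assume that $P$ has leading coefficient one, and normalize both factors in $P=YQ$ in the same way.

Fix finite sets $A,B\subset\cW$. Consider the pairs $(Y,Q)$ supported in $A$ and $B$, with coefficient one at $\max A$ and at $\max B$, and such that $YQ=P$. They form a complex affine variety. If it were unbounded, then $\|Y\|\,\|Q\|$ would tend to infinity along a sequence. Limit points of $Y/\|Y\|$ and $Q/\|Q\|$ would then be nonzero elements with product zero. The variety is thus compact, hence finite. There are countably many choices of $A$ and $B$.
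\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We start with (1). It suffices to show that $\cN_\phi=\cP^dP$ for every null state $\phi$. Indeed, if there is a null state, then there is a pure one, and Proposition \ref{prop:dom} shows that it is the only one.

Let $P$ be irreducible. By Lemma \ref{lem:null}, $\cN_\phi=\cP^dQ$, and so $P=YQ$ with $Y\in M_d(\cP)$. The matrix $Q$ is not invertible, since it has a null vector. Hence $Y$ is invertible and $\cN_\phi=\cP^dP$.

Next, let $P\in\cP$ be supported on the set $\cT$ of words of length at most one and involve at least two variables. Let $\xi$ be a null vector. We use the notation \eqref{eq:kappa}, and recall from the proof of Lemma \ref{lem:null} that $\kappa(\cT)=1$. The set $\cT_j$ is either $\{1\}$ or $\{1,t_j^{-1}\}$. If $K_j\neq0$, then $X_j\xi=\lambda\xi$ for some $\lambda\neq0$. Lemma \ref{lem:null}, applied to $t_j-\lambda$ and to the set $\{1,t_j\}$, gives $P\in\cN_\xi=\cP(t_j-\lambda)$. Then $P$ vanishes whenever we substitute nonzero scalars with $t_j=\lambda$. This is impossible, as $P$ involves another variable. Therefore all the $K_j$ vanish, $K=\C P$ and $\cN_\xi=\cP P$.

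We turn to (2). Suppose that $\dim\ker\pi(P(x))\geq2$ with $\pi$ irreducible. The lines in this kernel define uncountably many distinct pure null states. By Proposition \ref{prop:dom}, their left ideals $\cN_\phi$ are pairwise distinct. By Lemma \ref{lem:null}, these ideals are principal, and they contain $P$. This contradicts Lemma \ref{lem:factors}. Distinct pure null states are thus inequivalent, and their number is finite by Theorem \ref{thm:finite}.

Finally, let all variables be self-adjoint and let $\phi_1,\dots,\phi_m$ be the pure null states. Set $\psi_i:=(\phi_1+\dots+\phi_i)/i$. By inequivalence, $\psi_i$ dominates no positive multiple of $\phi_{i+1}$. Proposition \ref{prop:dom} then implies that $\cN_{\psi_{i+1}}=\cN_{\psi_i}\cap\cN_{\phi_{i+1}}$ is strictly smaller than $\cN_{\psi_i}$. These left ideals are proper and principal, and contain $P$. The degrees of their generators are therefore strictly increasing and lie between $1$ and $\deg P$. Hence $m\leq\deg P$.
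\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose first that some law, say $\mu_1$, has an atom at $\lambda$. Let $e\in M$ be the corresponding spectral projection of $x_1$. For every positive $h\in eMe$, the functional $\tau(h\,\cdot)$ is a multiple of a null state of $t_1-\lambda$. By freeness, $\|ef(x_2)e\|_2=\tau(e)\|f(x_2)\|_2$ whenever $f$ has mean zero, so $eMe$ is infinite-dimensional. The null states thus span an infinite-dimensional space, and infinitely many of them are pure.

Suppose now that there are no atoms, and that $\int|t-\lambda|^{-2}\mu_1(\dd t)<\infty$ for some $\lambda\in\sigma_1$. We first construct a polynomial $r$ in $t_2$, a Laurent polynomial in the unitary case, that has no zero on $\sigma_2$ and satisfies
\begin{align}\label{eq:r}
\int r^{-1}\,\dd\mu_2=0.
\end{align}
Let $F$ be the distribution function of $\mu_2$, taken in the angle in the unitary case. The function $h:=e^{2\pi\mathrm iF}$ is continuous on $\sigma_2$ and has mean zero. Choose a polynomial $b$ with $\int bh^2\,\dd\mu_2\neq0$, and polynomials $r_k$ converging uniformly to $1/h$. The function $w\mapsto\int(1/h+wb)^{-1}\dd\mu_2$ has a simple zero at $w=0$. By Hurwitz's theorem, $r:=r_k+wb$ has the required properties for large $k$ and a suitable small $w$.

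Extend the evaluation at $\lambda$ from $C(\sigma_1)$ to a pure state of $\cA$, and realize it by $\Omega\in\cK$. Then $\cA$ acts irreducibly on $\mathcal H:=\overline{\cA\Omega}$, and $X_1\Omega=\lambda\Omega$. By (i) and (ii) in Section \ref{sec:prelim}, $\Omega\in\Pi_1\cK\subset\cG_2$. By \eqref{eq:rel} and \eqref{eq:r}, the nonzero vector $\gamma:=r(X_2)^{-1}\Omega$ lies in $\Pi_2\cK\subset\cG_1$. Its spectral measure for $X_1$ is therefore $\|\gamma\|^2\mu_1$, so there exists $\eta\in\mathcal H$ with $(X_1-\lambda)\eta=\gamma$. The polynomial
\begin{align*}
P:=(t_1-\lambda)\,r(t_2)\,(t_1-\lambda)
\end{align*}
annihilates the linearly independent vectors $\Omega$ and $\eta$. The lines in their span define infinitely many pure null states.
\end{proof}

\section{Eigenvectors and the free additive convolution}\label{sec:eth}

\begin{proof}[Proof of Theorem \ref{thm:eth}]
The state $\phi_E$ is pure, being the only point of a face. If $E_k\to E$, then every weak-$*$ limit point of $\phi_{E_k}$ is a null state of $P-E$, which proves continuity. If $\phi_E$ and $\phi_{E'}$ were equivalent with $E\neq E'$, the nonzero polynomial $(P-E)(P-E')$ would have a kernel of dimension at least two in an irreducible representation. This is excluded by Theorem \ref{thm:unique}.

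Let $E\in J\cap\operatorname{supp}(\mu_P)$ and let $I$ be an interval centered at $E$. As $I$ shrinks, every limit point of the states $a\mapsto\tau(a\,1_I(P(x)))/\mu_P(I)$ is a null state of $P-E$. These states therefore converge to $\phi_E$, and \eqref{eq:disint} follows from the differentiation theorem for measures. This proves (1).

Suppose now that \eqref{eq:eth} fails. Along a subsequence, there are then indices $i=i(N)$ and $k=k(N)$ for which the difference in \eqref{eq:eth} stays away from zero. We may assume that $\lambda_i\to E\in J$ and $\lambda_k\to E'\in J$, and that either $i=k$ for all $N$, or $i\neq k$ for all $N$.

Consider an ultraproduct, along this subsequence, of the Hilbert spaces on which the $X^N$ act. By \eqref{eq:strong}, the map $Q(x)\mapsto(Q(X^N))_N$ is well defined and extends to a representation $\pi$ of $\cA$ on it. The sequences $(u_i)$ and $(u_k)$ define unit vectors $u$ and $v$ with
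\begin{align*}
\pi(P(x))u=Eu,\qquad\pi(P(x))v=E'v.
\end{align*}
In particular $E,E'\in\operatorname{supp}(\mu_P)$, and the vector states of $u$ and $v$ are $\phi_E$ and $\phi_{E'}$. We distinguish three cases.
\begin{enumerate}
\item If $i=k$, then $\langle u,\pi(Q(x))u\rangle=g_Q(E)$.
\item If $i\neq k$ and $E=E'$, then $u\perp v$, and every unit vector in the span of $u$ and $v$ has vector state $\phi_E$. By polarization, $\langle u,\pi(Q(x))v\rangle=0$.
\item If $E\neq E'$, then $u$ and $v$ generate inequivalent irreducible subrepresentations, which are orthogonal. Again $\langle u,\pi(Q(x))v\rangle=0$.
\end{enumerate}
In each case the difference in \eqref{eq:eth} tends to zero along the ultrafilter. This is a contradiction, and the proof of Theorem \ref{thm:eth} is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Uniqueness follows from Theorem \ref{thm:unique}(1). We use three known facts; see \cite{Bel08,Bel14,MS} and Section 6 of \cite{Mor}. The measure $\mu_\alpha\boxplus\mu_\beta$ has a continuous density $\rho$. The function $\omega_\beta$ extends continuously to the real line, with values in $\C\cup\{\infty\}$. On the support of $\rho$, it stays at positive distance from $\operatorname{supp}(\mu_\alpha)$. The right side of \eqref{eq:kernel} is therefore continuous in $E$. So is the left side, by Theorem \ref{thm:eth}. We may thus assume that $\rho(E)>0$.

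Set $T:=x_1+x_2$ and $z:=E+\mathrm i\eta$ with $\eta>0$, and consider the states
\begin{align*}
\psi_z(a):=\frac{\tau\big(a\operatorname{Im}(T-z)^{-1}\big)}{\operatorname{Im}m_{\mu_\alpha\boxplus\mu_\beta}(z)}.
\end{align*}
We have $\psi_z((T-E)^2)\leq\eta/\operatorname{Im}m_{\mu_\alpha\boxplus\mu_\beta}(z)$, which tends to zero with $\eta$. Hence $\psi_z$ converges to $\phi_E$. By Biane's theorem \cite{Bia},
\begin{align*}
\tau\big(f(x_1)(T-z)^{-1}\big)=\int\frac{f(t)}{t-\omega_\beta(z)}\,\mu_\alpha(\dd t).
\end{align*}
Taking imaginary parts for real $f$, we see that $\psi_z(f(x_1))$ is the right side of \eqref{eq:kernel} with $\omega_\beta(z)$ in place of $\omega_\beta(E)$. Letting $\eta\to0$ concludes the proof.
\end{proof}

\begin{remark}\label{rem:two}
Let $x_1$ and $x_2$ both have density $(\beta+1)(1-t)^\beta$ on $[0,1]$, with $\beta>\sqrt2$. Set $m:=-(\beta+1)/\beta$ and $\zeta(t):=\frac1{m(t-1)}-1$. Then $\zeta$ has mean zero and $\|\zeta\|_2^2=1/(\beta^2-1)<1$. Take a unit vector $v_0\in\cK$ with $X_1v_0=v_0$, and define $v_1:=\zeta(X_2)v_0$, $v_2:=\zeta(X_1)v_1$, and so on alternately. By \eqref{eq:rel}, $v_k$ lies alternately in $\Pi_1\cK$ and in $\Pi_2\cK$, and $\|v_k\|=\|\zeta\|_2^k$. Since $(t-1)(1+\zeta(t))=1/m$, the vector $\xi:=\sum_kv_k$ satisfies
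\begin{align*}
(X_2-1)\xi=\frac1m\sum_kv_{2k},\qquad(X_1-1)\xi=\frac1m\sum_kv_{2k+1}.
\end{align*}
It is thus an eigenvector of $X_1+X_2$ with eigenvalue $2+1/m$. Moreover $S_1\xi=v_0$ and $S_2\xi=0$. In its vector state, the law of $x_1$ has an atom and the law of $x_2$ does not. Exchanging the two variables gives a second eigenstate with the same eigenvalue.
\end{remark}

\end{document}
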